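\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\sn}{\mathbb{S}^{N-1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{An elementary approach to sign changing solutions of the hyperbolic Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the existence, compactness and nonexistence theorems of Ganguly and Sandeep for the Brezis--Nirenberg problem in the hyperbolic space. All three come from the monotonicity of one function of the radius. In dimensions $N\ge7$ the argument produces a radial solution with any prescribed number of nodes.
\end{abstract}

\section{Introduction}

This note concerns the problem
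\begin{equation}\label{main}
 -\Delta_{\bn}u-\la u=|u|^{2^*-2}u,\qquad u\in H^1(\bn),
\end{equation}
on the ball model $\bn$ of the hyperbolic space, with $N\ge3$, $2^*=\frac{2N}{N-2}$ and $\la<\frac{(N-1)^2}{4}$. The definitions are collected in the Appendix.

Problem \eqref{main} is the hyperbolic counterpart of the problem of Brezis and Nirenberg \cite{BN}. Its positive solutions were classified by Mancini and Sandeep \cite{MS}. Bhakta and Sandeep \cite{BS} found a pair of radial sign changing solutions for $N\ge7$, and nonradial ones have recently been found for $N\ge4$ by Manna and Manna \cite{MM}. These results require $\la>\frac{N(N-2)}4$. Ganguly and Sandeep \cite{GS} showed that this condition is necessary, whatever the sign or the symmetry of the solution:

\begin{theorem}\label{T:non}
If $N\ge3$ and $\la\le\frac{N(N-2)}4$, then $u=0$ is the only solution of \eqref{main}.
\end{theorem}

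In the remaining range
\begin{equation}\label{range}
 \frac{N(N-2)}4<\la<\frac{(N-1)^2}4
\end{equation}
they proved a compactness theorem for the family of equations
\begin{equation}\label{eqp}
 -\Delta_{\bn}u-\la u=|u|^{p-2}u,\qquad 2<p\le2^*.
\end{equation}

\begin{theorem}\label{T:comp}
Let $N\ge7$ and fix $\la$ as in \eqref{range}. Let $\mathcal A\subset H^1(\bn)$ be a bounded set of radial functions, each of which solves \eqref{eqp} for some $p\in(2,2^*]$. Then, for some constant $C$,
\[
 |u(x)|\le C(1-|x|^2)^{\frac{N-1}2}\qquad\text{for all }u\in\mathcal A,\ x\in\bn .
\]
\end{theorem}

From this they deduced their main existence result: for $N\ge7$ and $\la$ as in \eqref{range}, problem \eqref{main} has infinitely many radial sign changing solutions. We prove it in a more precise form.

\begin{theorem}\label{T:ex}
Let $N\ge7$ and let $\la$ satisfy \eqref{range}. For every integer $k\ge0$, problem \eqref{main} has a nontrivial radial solution which changes sign exactly $k$ times.
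\end{theorem}

In \cite{GS}, existence is obtained by subcritical approximation and the minimax theorem of Schechter and Zou \cite{SZ}, with its Morse index estimates. The passage to the limit uses the bubble decomposition and concentration estimates of Devillanova and Solimini \cite{DS}. Nonexistence is obtained from pointwise decay estimates, which need Moser iteration and boundary regularity of second derivatives.

We use none of these tools. We write the Pohozaev identity as the monotonicity of a function $P$ of $t=\log|x|$. In the range \eqref{range}, $P$ is positive, and this forces a radial solution with large $u(0)$ to have many zeros. Theorem \ref{T:ex} follows because the number of zeros can jump only at a solution of finite energy. Theorem \ref{T:comp} follows because each nodal domain costs a fixed amount of energy. For $\la\le\frac{N(N-2)}4$ we have $P\le0$, and this prevents a nontrivial solution from lying in $L^2$. Apart from calculus, the proofs use only the standard facts stated in the Appendix. The decay estimates of \cite{GS} are not needed, and we do not reprove them.

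The methods have classical sources. In a Euclidean ball, the analogue of Theorem \ref{T:ex} is due to Cerami, Solimini and Struwe \cite{CSS}. The zeros of large radial Euclidean solutions were studied by ODE methods in \cite{ABP,AP}, and their collapse to the origin for $N\ge7$ is well known; see \cite{AGGPV}. Castro and Kurepa \cite{CK} combined a Pohozaev energy with a phase plane angle. Our shooting scheme is that of McLeod, Troy and Weissler \cite{MTW}, which Badalucco \cite{Ba} has carried over to subcritical equations on manifolds that include $\bn$. The variables of Section 2 are those of Emden and Fowler; they are used on $\bn$, for instance, in \cite{HJZ}. Section 4 uses Stampacchia's truncations, in the form found in \cite[Chapter 2]{LU}, and the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. What we add is a direct count of zeros which is uniform in $p$ and needs no asymptotic analysis, and the observation that the sign of $P$ can replace all decay estimates in Theorem \ref{T:non}.

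Section 2 contains the basic identities and the count of zeros. Sections 3, 4 and 5, which are independent of each other, prove Theorems \ref{T:comp}, \ref{T:non} and \ref{T:ex}. Section 6 is the Appendix.

\medskip\noindent
{\bf Notations.} We put
\[
 m=\frac{N-2}2,\qquad \mu=\la-\frac{N(N-2)}4,
\]
so that \eqref{range} reads $0<\mu<\frac14$. The hyperbolic distance from $0$ to $x$ is $r$, and
\[
 t=\log|x|=\log\tanh\frac r2\in(-\infty,0),\qquad
 S=\sinh r=\frac{2|x|}{1-|x|^2}=\frac1{\sinh|t|}.
\]
Primes denote derivatives in $r$ and dots derivatives in $t$. Thus $\dot r=S$ and $\dot S=S\cosh r$. The sphere $\sn$ carries its normalized measure. The positive constants $c,C$ may change from line to line.

\section{A priori estimates}

For $\la>0$ and $a>0$, let $u_a$ be the solution on $[0,\infty)$ of the radial form of \eqref{eqp},
\begin{equation}\label{ivp}
 u''+(N-1)\coth r\;u'+\la u+|u|^{p-2}u=0,\qquad u(0)=a,\quad u'(0)=0 .
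\end{equation}
It need not have finite energy. Let $Z(a)$ be its number of zeros. The aim of this section is to bound $a$ in terms of $Z(a)$.

\begin{theorem}\label{T:zeros}
Let $N\ge7$, $0<\mu<\frac14$ and $2+\frac2N\le p\le2^*$. There is $C>1$, depending only on $N$ and $\la$, such that
\[
 \log a\le C^{Z(a)+1}\qquad\text{for all }a>0 .
\]
\end{theorem}

We begin with two identities that need no symmetry and hold for all $N\ge3$ and all $\la$. Let $u\in C^2(\bn)$ solve \eqref{eqp}, and regard $w=S^mu$ as a function of $t$ and $\theta=x/|x|$. Differentiating twice gives
\[
 \ddot w=\big(m^2+m(m+1)S^2\big)w+S^{m+2}\big(u''+(N-1)\coth r\;u'\big).
\]
Since $m(m+1)=\frac{N(N-2)}4$, equation \eqref{eqp} becomes
\begin{equation}\label{cyl}
 \ddot w+\Delta_\theta w=(m^2-\mu S^2-V)\,w,\qquad V=S^2|u|^{p-2}=S^{\sigma}|w|^{p-2},
\end{equation}
where $\sigma=N-mp\ge0$, and $\sigma=0$ when $p=2^*$. Define
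\begin{equation}\label{defP}
 P(t)=\int_{\sn}\Big[\dot w^2-|\nabla_\theta w|^2-\Big(m^2-\mu S^2-\frac2pV\Big)w^2\Big].
\end{equation}

\begin{proposition}\label{P:id}
We have $P(t)\to0$ as $t\to-\infty$, and
\begin{gather}
 \dot P=2\cosh r\int_{\sn}\Big(\mu S^2+\frac\sigma pV\Big)w^2,\label{id1}\\
 \int_{\sn}(\dot w^2-w\ddot w)=P+\Big(1-\frac2p\Big)\int_{\sn}Vw^2 .\label{id2}
\end{gather}
\end{proposition}

\begin{proof}
Since $u$ is $C^1$ at the origin, $w$, $\dot w$, $\nabla_\theta w$ and $V$ tend to $0$ uniformly as $t\to-\infty$. For \eqref{id1} and \eqref{id2}, multiply \eqref{cyl} by $2\dot w$ and by $w$ respectively and integrate over $\sn$, using $Vw^2=S^\sigma|w|^p$ and $\dot S=S\cosh r$.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem \ref{T:zeros} and take $u=u_a$. The integrals and angular derivatives then disappear, and all constants depend only on $N$ and $\la$. By Proposition \ref{P:id}, $P$ is positive and increasing. Since $S\ge e^t$, \eqref{id1} and \eqref{defP} give
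\begin{equation}\label{upper}
 \dot P\ge\mu e^{2t}w^2,\qquad \dot w^2\le P+m^2w^2 .
\end{equation}
For $t\le-1$ we have $S\le1$, so \eqref{defP} also gives
\begin{equation}\label{lower}
 \dot w^2\ge P+\kappa^2w^2\quad\text{if }t\le-1\text{ and }V(t)<\tfrac14,
 \qquad\text{where }\kappa=\sqrt{m^2-\tfrac12}.
\end{equation}
The role of the assumption $N\ge7$ is that it makes $\kappa>2$.

\begin{proposition}\label{P:gap}
There is $K>1$ with the following property. If $s_0<s_1\le-1$, $V(s_0)\ge\frac14$ and $\dot w\ne0$ on $(s_0,s_1)$, then $|s_0|\le K|s_1|$.
\end{proposition}

\begin{proof}
By \eqref{upper},
\[
 \frac d{dt}\big(e^{2t}w^2\big)\le e^{2t}(3w^2+\dot w^2)\le\frac{3+m^2}{\mu}\,\dot P+e^{2t}P .
\]
Integrating from $-\infty$ and using that $P$ increases, we get
\begin{equation}\label{Pw}
 e^{2t}w^2\le CP .
\end{equation}
Split $(s_0,s_1)$ into the set $A$ where $V<\frac14$ and the set $B$ where $V\ge\frac14$.

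On $A$ we have $|w|\le M:=|w(s_0)|$, because $V=S^\sigma|w|^{p-2}$ and $S^\sigma$ is nondecreasing. As $w$ is monotone on $(s_0,s_1)$, we may take $z=w(t)$ as the variable of integration. By \eqref{lower}, and then \eqref{Pw} at $t=s_0$,
\[
 |A|\le\int_{-M}^M\frac{dz}{\sqrt{P(s_0)+\kappa^2z^2}}
 =\frac2\kappa\operatorname{arsinh}\frac{\kappa M}{\sqrt{P(s_0)}}\le\frac2\kappa|s_0|+C .
\]

Next, \eqref{id2}, \eqref{upper} and $1-\frac2p\ge\frac1{N+1}$ give
\[
 \frac d{dt}\arctan\frac w{\dot w}=\frac{\dot w^2-w\ddot w}{w^2+\dot w^2}
 \ge\frac{P+\frac1{N+1}Vw^2}{P+(1+m^2)w^2}\qquad\text{on }(s_0,s_1).
\]
The right side is positive, and on $B$ it is at least $\frac1{4(N+1)(1+m^2)}$. The arctangent increases by at most $\pi$, so $|B|\le C$.

Adding the two bounds, $|s_0|-|s_1|\le\frac2\kappa|s_0|+C$. The claim follows since $\kappa>2$ and $|s_1|\ge1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:zeros}.}
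We first find a point near the origin where $V\ge\frac14$. By \eqref{ivp}, the energy
\begin{equation}\label{H}
 H=\frac12u'^2+\frac\la2u^2+\frac1p|u|^p\qquad\text{satisfies}\qquad H'=-(N-1)\coth r\;u'^2\le-u'^2 .
\end{equation}
Hence $|u|\le a$. Integrating $(S^{N-1}u')'=-S^{N-1}(\la+|u|^{p-2})u$ then gives $|u'|\le(\la+a^{p-2})ar$. Thus, for any $p>2$,
\begin{equation}\label{core}
 |u_a|\le a\ \text{ on }[0,\infty),\qquad u_a\ge\frac a2\ \text{ on }[0,\eps],\qquad \eps=(\la+a^{p-2})^{-1/2}.
\end{equation}
We may assume that $k=Z(a)$ is finite and that $a\ge\la^{N/2}$. Note that $\la>4$ and $p<3$, and that $a^{p-2}\ge a^{2/N}\ge\la$. So the point $s_0=\log\tanh\frac\eps2\le\log\frac\eps2$ satisfies
\[
 s_0<-1,\qquad |s_0|\ge\frac1N\log a,\qquad V(s_0)\ge\eps^2\Big(\frac a2\Big)^{p-2}\ge\frac14 .
\]

By \eqref{id2}, $w\ddot w<0$ wherever $\dot w=0$. Every critical point of $w$ is therefore a strict local maximum of $|w|$, and each of the $k+1$ nodal intervals contains at most one. The critical points in $(s_0,-1)$ thus give a partition $s_0<s_1<\dots<s_n=-1$ with $n\le k+2$. By \eqref{lower}, $V\ge\frac14$ at each of them. Applying Proposition \ref{P:gap} to every $(s_j,s_{j+1})$, we obtain $\log a\le N|s_0|\le NK^{k+2}$. \qed

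\section{Compactness of solutions}

By \eqref{core}, the main point is to bound $|u(0)|$. We use the norm $\|\cdot\|_\la$ defined in the Appendix.

\medskip\noindent{\bf Proof of Theorem \ref{T:comp}.}
Let $u\in\mathcal A$ be nontrivial. It is of class $C^2$, so after a change of sign $u=u_a$ for some $a>0$.

If $p\le2+\frac2N$ and $a\ge1$, then \eqref{core} gives $\int_{\bn}u^2\,dV_{\bn}\ge ca^2\eps^N\ge ca$, and so $a\le C$.

If $p\ge2+\frac2N$, let $\phi$ be equal to $u$ on one nodal domain and to $0$ elsewhere. Testing \eqref{eqp} with $\phi$ and using \eqref{sob}, we find $\|\phi\|_\la^2=\int_{\bn}|\phi|^p\,dV_{\bn}\le C\|\phi\|_\la^p$. Hence $\|\phi\|_\la\ge c$, with $c$ independent of $p$. Summing over the nodal domains,
\[
 Z(a)+1\le C\|u\|_\la^2 .
\]
Theorem \ref{T:zeros} now gives $a\le C$.

In both cases $|u|\le a\le C$, which is the required estimate for $|x|\le\frac12$. For $|x|\ge\frac12$ it follows from the usual radial inequality (compare \cite{BS})
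\[
 \Big(\frac{2|x|}{1-|x|^2}\Big)^{N-1}u(x)^2\le2\int_r^\infty|uu'|\sinh^{N-1}\rho\;d\rho\le C\|u\|_\la^2 .
\]
This completes the proof. \qed

\section{Nonexistence}

In this section $N\ge3$, $\mu\le0$, $p=2^*$, and $u$ solves \eqref{main}. Constants may depend on $u$. With $h=\frac2{1-|x|^2}$, the function $v=h^mu$ lies in the Euclidean space $H^1_0$ of the unit ball and solves
\begin{equation}\label{eucl}
 -\Delta v-\mu h^2v=|v|^{p-2}v .
\end{equation}
All we need to know about $v$ near the boundary is that it is bounded. This is a fact of Brezis--Kato type \cite{BK}, and we include a short proof.

\begin{proposition}\label{P:bdd}
The function $v$ is bounded.
\end{proposition}

\begin{proof}
Norms and integrals are Euclidean here. For $l>0$ let $g=(|v|-l)^+$, $A_l=\{|v|>l\}$ and $F(l)=\int g$. Then $F$ is Lipschitz and $dF/dl=-|A_l|$ a.e. Test \eqref{eucl} with $g\operatorname{sgn}v$. Since $\mu\le0$, the Sobolev inequality gives
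\[
 \|g\|_p^2\le C\int|v|^{p-1}g\le C\|g\|_p^p+Cl^{p-1}F .
\]
As $l\to\infty$ we have $\|g\|_p\to0$, so the first term on the right can be absorbed. By H\"older's inequality, for large $l$,
\[
 F^2\le\|g\|_p^2\,|A_l|^{\frac{N+2}N}\le C\,l^{\frac{N+2}{N-2}}\,F\,|A_l|^{\frac{N+2}N}.
\]
If $v$ is unbounded, then $F$ never vanishes, and this inequality reads
\[
 -\frac d{dl}F^{\frac2{N+2}}\ge c\,l^{-\frac N{N-2}} .
\]
Integration over $(l,\infty)$ gives $l^{p-1}F(l)\ge c$ for all large $l$. This is impossible, since $l^{p-1}F(l)\le\int_{A_l}|v|^p\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:non}.}
As $\sigma=0$ and $\mu\le0$, Proposition \ref{P:id} gives $P\le0$. As $w=|x|^mv$, Proposition \ref{P:bdd} shows that $V=|w|^{p-2}$ is bounded. Put $I(t)=\int_{\sn}w^2$. By \eqref{id2},
\[
 \ddot I=4\int_{\sn}\dot w^2-2\int_{\sn}(\dot w^2-w\ddot w)\ge4\int_{\sn}\dot w^2-CI .
\]
By the Cauchy--Schwarz inequality, $\dot I^2\le4I\int_{\sn}\dot w^2$. Therefore
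\[
 \frac{d^2}{dt^2}\log I\ge-C\qquad\text{wherever }I>0 .
\]
Suppose that $I(t_0)>0$, and let $[t_0,t_1)\subset[t_0,0)$ be the maximal interval on which $I>0$. This interval is bounded, so two integrations show that $\log I$ is bounded below on it. Hence $t_1=0$ and $I\ge c$ on $[t_0,0)$, that is, for all large $r$. But then
\[
 \int_{\bn}u^2\,dV_{\bn}=C\int_0^\infty I\,\sinh r\;dr=\infty,
\]
a contradiction. Thus $I\equiv0$ and $u=0$. \qed

\section{Existence}

Let $N\ge7$, $p=2^*$ and $0<\mu<\frac14$. We study how $Z(a)$ varies with $a$.

\begin{proposition}\label{P:jump}
Let $a>0$. Then $Z(a)$ is finite, and $Z(a)\le Z(b)\le Z(a)+1$ for all $b$ near $a$. If $u_a\notin H^1(\bn)$, then $Z(b)=Z(a)$ for all $b$ near $a$. If $a$ is small, then $Z(a)=0$.
\end{proposition}

\begin{proof}
Write $H_a$ for the energy \eqref{H} of $u=u_a$. For $r\ge1$, \eqref{ivp} and Young's inequality give
\[
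 (uu')'\le Cu'^2-\frac\la2u^2-|u|^p\le-CH_a'-H_a .
\]
Since $uu'$ and $H_a$ are bounded, $H_a$ is integrable. Being nonincreasing, it tends to $0$.

The function $y_b=S^{\frac{N-1}2}u_b$ satisfies
\[
 y_b''=\Big(2\gamma+\frac{(N-1)(N-3)}{4S^2}-|u_b|^{p-2}\Big)y_b,\qquad 2\gamma=\frac{(N-1)^2}4-\la>0 .
\]
Its zeros in $(0,\infty)$ are simple, so
\begin{equation}\label{yy}
 (y_by_b')'\ge y_b'^2+\gamma y_b^2>0\qquad\text{wherever }r>0\text{ and }|u_b|^{p-2}\le\gamma .
\end{equation}
If $a^{p-2}\le\gamma$, then by \eqref{core} this holds for $b=a$ on all of $(0,\infty)$. As $y_ay_a'$ vanishes at $0$, we get $Z(a)=0$.

Now let $a$ be arbitrary. For any sufficiently large $R$, $H_a(R)$ is small, and hence so is $H_b(R)$ for $b$ near $a$. Since $\frac\la2u_b^2\le H_b(R)$ on $[R,\infty)$, \eqref{yy} holds there, and $u_b$ has at most one zero in $[R,\infty)$. In particular $Z(a)$ is finite, and we may take $R$ beyond the last zero of $u_a$. By continuous dependence, $u_b$ has exactly $Z(a)$ zeros in $[0,R]$ for $b$ near $a$. Hence $Z(a)\le Z(b)\le Z(a)+1$.

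Suppose that $y_ay_a'>0$ at some point of $[R,\infty)$, and move $R$ to that point. For $b$ near $a$ we have $y_by_b'>0$ at $R$, and hence on $[R,\infty)$ by \eqref{yy}. So $Z(b)=Z(a)$.

Otherwise $y_ay_a'\le0$ on $[R,\infty)$, and \eqref{yy} gives
\[
 \int_R^\infty(y_a'^2+\gamma y_a^2)\,dr\le-y_a(R)y_a'(R)<\infty .
\]
Since $S^{\frac{N-1}2}u_a'=y_a'-\frac{N-1}2\coth r\;y_a$, this means that $u_a\in H^1(\bn)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:ex}.}
The set $\{a>0:Z(a)\le k\}$ is nonempty and closed in $(0,\infty)$ by Proposition \ref{P:jump}, and bounded by Theorem \ref{T:zeros}. Let $a_k$ be its largest element. For $b$ slightly larger than $a_k$,
\[
 k+1\le Z(b)\le Z(a_k)+1\le k+1 .
\]
So $Z(a_k)=k$, and $Z$ is not constant near $a_k$. By Proposition \ref{P:jump}, $u_{a_k}\in H^1(\bn)$. It solves \eqref{main} and has exactly $k$ zeros, all of them simple. \qed

\section{Appendix}

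We list the standard facts used above.

\medskip\noindent{\bf The space.}
$\bn$ is the unit ball of $\mathbb R^N$ with the metric $h^2dx^2=dr^2+S^2d\theta^2$, where $h=\frac2{1-|x|^2}$. Its volume element is $dV_{\bn}=h^Ndx$, and
\[
 \Delta_{\bn}=\partial_r^2+(N-1)\coth r\;\partial_r+S^{-2}\Delta_\theta .
\]
The space $H^1(\bn)$ consists of the functions with $u,|\nabla_{\bn}u|\in L^2(dV_{\bn})$, and $C_c^\infty$ is dense in it. For $\la<\frac{(N-1)^2}4$, the Poincar\'e and Sobolev inequalities (see \cite{MS}) say that
\[
 \|u\|_\la^2=\int_{\bn}\big(|\nabla_{\bn}u|^2-\la u^2\big)\,dV_{\bn}
\]
defines an equivalent norm, which controls the $L^2$ and $L^{2^*}$ norms. By H\"older's inequality,
\begin{equation}\label{sob}
 \int_{\bn}|u|^p\,dV_{\bn}\le C(N,\la)\,\|u\|_\la^p\qquad\text{for all }p\in[2,2^*].
\end{equation}
The map $u\mapsto v=h^mu$ is an isomorphism of $H^1(\bn)$ onto the Euclidean space $H^1_0$ of the ball. It preserves the $L^{2^*}$ norm, and $\|u\|_\la^2=\int(|\nabla v|^2-\mu h^2v^2)\,dx$. This gives \eqref{eucl}.

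\medskip\noindent{\bf Interior regularity.}
If $v\in H^1_{\rm loc}$ is a weak solution of $-\Delta v=bv$ with $b\in L^{N/2}_{\rm loc}$, then $v\in L^q_{\rm loc}$ for every finite $q$ (\cite{BK}; see \cite[Lemma B.3]{St}). By the linear $L^q$ and Schauder estimates, every $H^1$ solution of \eqref{eqp} therefore belongs to $C^2(\bn)$.

\medskip\noindent{\bf The initial value problem.}
With $f(u)=\la u+|u|^{p-2}u$, problem \eqref{ivp} is equivalent to
\[
 u(r)=a-\int_0^r\!\!\int_0^\rho\Big(\frac{\sinh\tau}{\sinh\rho}\Big)^{N-1}f(u(\tau))\,d\tau\,d\rho .
\]
The kernel is at most $1$ and $f$ is locally Lipschitz, so the contraction principle gives a unique local $C^2$ solution for every real $a$. For $\la>0$ it is global by \eqref{H}. By Gronwall's inequality it depends continuously on $a$ in $C^1([0,R])$ for every $R$. For $a\ne0$ its zeros are simple, by uniqueness for the Cauchy problem.

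\end{document}
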